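\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bS}{\mathbb S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\sP}{\mathscr P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\sT}{\mathsf T}
\newcommand{\ba}{\mathbf a}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bs}{\mathbf s}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\ve}{\varepsilon}
\newcommand{\mk}{{\bullet}}
\newcommand{\bmk}{{\bar\bullet}}

\begin{document}

\title{Cluster structure of moduli spaces of local systems,\\ one frozen variable at a time}
\author{Claude}
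\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a split adjoint semisimple group $G$ over $\Q$ and a colored decorated surface $\bS$. Goncharov and Shen showed that the moduli space $\sP_{G,\bS}$ has a cluster Poisson structure respected by the mapping class group, by outer automorphisms, and by the Weyl and braid groups of the punctures and boundary components.

We give a short proof. The structure on a triangle is assembled from three classical partial structures, one for each vertex, and is invariant under rotation by construction. Flips and the group actions are then checked on one frozen variable at a time. Apart from the relations of Fock and Goncharov for double words and general properties of mutations, only computations in $\mathrm{SL}_2$ are needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Summary}

\subsubsection{Main result} We give a new proof of the main theorem of Goncharov and Shen \cite[Section 2.1]{GS2}:
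\[
\text{\it The space $\sP_{G,\bS}$ has a cluster Poisson structure compatible with its discrete symmetries.}
\]
The precise statement is Theorem \ref{main}. Its part on Weyl groups has two exclusions which the statement in \cite{GS2} omits. In one of them the claim is false, and the other is also assumed in the proof in \cite{GS2}; see Remark \ref{scope}.

\subsubsection{The main idea} The coordinates of \cite{FG2} attach to each vertex of a triangle a cluster structure which sees the two sides through that vertex. The difficult part of \cite{GS2} is the third side. Its variables and arrows are defined there by formulas, and invariance under rotation is then verified on the dual space $\mathscr A$. We replace this verification by an observation:
\[
\text{\it Each side of a triangle is seen from two vertices, and each pair of sides from exactly one.}
\]
The two descriptions of a side are matched by an elementary sequence of mutations. Within a mutation class, the unfrozen variables of a seed determine the frozen ones. Hence the three partial structures fit together, and no vertex is preferred.

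\subsubsection{The group actions} For the same reason, two cluster structures can be compared on each frozen variable separately, in a seed chosen to suit that variable. This reduces the Weyl and braid group actions to identities between $2\times2$ matrices.

\section{Introduction}

\subsection{The moduli spaces and their symmetries}

\subsubsection{Notation} Fix opposite Borel subgroups $B^\pm=HU^\pm$, simple roots $\alpha_i$, $i\in I$, and Chevalley one-parameter subgroups $x_i,y_i$. Put
\[
E_i=x_i(1),\qquad F_i=y_i(1),\qquad \dot s_i=E_iF_i^{-1}E_i=F_i^{-1}E_iF_i^{-1}.
\]
Reduced words give lifts $\dot w$ of all $w\in W$, and $\dot w_0^2=1$ since $G$ is adjoint. Write $\lambda^*=-w_0\lambda$, $\alpha_{i^*}=\alpha_i^*$, $h^*=w_0(h^{-1})$ and $w^*=w_0ww_0$. Then $\dot w_0E_i^{-1}\dot w_0=F_{i^*}$. Let $(\,,)$ be the invariant form in which the long roots of each simple factor have square $2$, and put $d_i=2/(\alpha_i,\alpha_i)$.

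\subsubsection{Flags and pinnings} A \emph{frame} is a point $p$ in a fibre of a $G$-local system. A \emph{flag} is a coset $pB^+$, and $pU^+$ is a \emph{decoration} of it. We abbreviate $p\dot w_0B^+$ and $p\dot w_0U^+$ to $pB^-$ and $pU^-$. The pair $(pB^+,p\dot wB^+)$ is in \emph{position} $w$, and is \emph{generic} if $w=w_0$. Each reduced word for $w$ determines a unique gallery joining the two flags.

We call $p\dot wU^+$ the \emph{transport} of $pU^+$ to the second flag. By the Bruhat decomposition it is well defined, and can be computed step by step along such a gallery. A \emph{pinning} of a generic pair is a frame $p$ for which the pair is $(pB^+,pB^-)$. Reversing the pair replaces $p$ by $p\dot w_0$. A pinning amounts to a decoration of either flag, the two decorations being transports of each other.

\subsubsection{The space $\sP_{G,\bS}$} Let $\bS$ be a connected oriented surface with \emph{marked points}: punctures, and at least one special point on each boundary component. Some boundary intervals between special points are colored. The space $\sP_{G,\bS}$ parametrizes $G$-local systems with a flat flag near each marked point and a pinning on each colored interval. If no interval is colored, it is denoted by $\mathscr X_{G,\bS}$.

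Let $\cF_\bS$ be its field of rational functions, and let $t$ denote a triangle with all sides colored. A pinning trivializes the local system along an edge. So an ideal triangulation identifies $\cF_\bS$ with a subfield of $\Q(\prod_t\sP_{G,t})$. It consists of the functions invariant under changing the common pinning on an internal edge, or the pinning on a non-colored interval.

\subsubsection{Discrete symmetries} The mapping class group $\Gamma_\bS$ and the group $\mathrm{Out}(G)$ act on $\sP_{G,\bS}$, the latter by automorphisms permuting the pairs $(x_i,y_i)$. At a puncture, $w\in W$ replaces the flag by the monodromy invariant flag in position $w$ to it.

Let $\pi$ be a boundary component with $d$ special points, oriented with the surface on its left. On its universal cover we get flags $B_l$, $l\in\Z$. Encode a pinning of $(B_l,B_{l+1})$ by a decoration of $B_l$. Take $w\in W$, with $w=w^*$ if $d$ is odd, and let $w_l$ be $w$ for odd $l$ and $w^*$ for even $l$. The map $T_w$ replaces each $B_l$ by the flag in position $w_l$ to it on a minimal gallery to $B_{l+1}$, and transports its decoration. These maps generate the action of the group $\widetilde{\mathbb B}^{(\pi)}$ of \cite{GS2}, which is the whole braid group of $G$ for even $d$.

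\subsubsection{Cluster Poisson structures} A \emph{seed} in a Poisson field is an algebraically independent family $X_v$, partly frozen, with positive integer multipliers $d_v$. We require $\{X_v,X_w\}=\omega_{vw}X_vX_w$ with $\omega_{vw}\in\Q$, and $\ve_{vw}:=\omega_{vw}d_w\in\Z$ unless $v,w$ are both frozen. Mutation at an unfrozen $k$ gives the seed
\begin{equation}\label{mut}
X_k'=X_k^{-1},\qquad X'_v=X_v\bigl(1+X_k^{-\operatorname{sgn}\ve_{vk}}\bigr)^{-\ve_{vk}}\quad(v\ne k).
\end{equation}
A \emph{class} consists of all seeds obtained from one seed by mutations and relabelling of unfrozen variables. We \emph{restrict} a class by deleting some frozen variables. The \emph{row} of $v$ is the list of the $\ve_{vk}$ with $k$ unfrozen. By \eqref{mut},
\begin{equation}\label{glue}
\text{\it replacing $X_f$ and $X_g$ by $X_fX_g$ commutes with mutation at $k\neq f,g$ if $\ve_{fk}\ve_{gk}\ge0$.}
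\end{equation}
Without the sign condition the two results differ by a power of $X_k$.

A \emph{cluster Poisson structure} is a bracket together with a class whose seeds generate the field. A Poisson automorphism is a \emph{cluster transformation} if it preserves the class. It is \emph{quasi-cluster} if the image of some seed has the same unfrozen variables, and the same group of Laurent monomials, as a seed of the class.

\subsubsection{The main result} Denote by $D_1^*$ the once-punctured disc with one special point.

\begin{theorem}\label{main}
Suppose that $\bS$ has an ideal triangulation. If $\bS=D_1^*$, suppose that $G$ has no factor of type $A_1$ or $A_2$.
\begin{enumerate}
\item There is a cluster Poisson structure on $\sP_{G,\bS}$ preserved by $\Gamma_\bS\times\mathrm{Out}(G)$.
\item The Weyl group of each puncture acts by cluster transformations. Here we exclude closed surfaces with one puncture and, if $G$ has a factor of type $A_1$, the sphere with three punctures.
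\item If $\bS$ has a marked point outside the boundary component $\pi$, then $\widetilde{\mathbb B}^{(\pi)}$ acts by quasi-cluster transformations of $\sP_{G,\bS}$ and by cluster transformations of $\mathscr X_{G,\bS}$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{scope}
The statement of (2) in \cite[Section 2.1]{GS2} excludes only once-punctured closed surfaces in type $A_1$. Our exclusions are those made for $\mathrm{PGL}_m$ in \cite{GS1}.

For $\mathrm{PGL}_2$ on the sphere with three punctures the claim is false. The bracket vanishes, so mutations only invert variables, while a reflection sends $(X_1,X_2,X_3)$ to $(X_2^{-1},X_1^{-1},X_1X_2X_3)$ by \eqref{weyl} below.

For once-punctured closed surfaces in higher rank we do not prove (2). It is not proved in \cite{GS2} either: the theorem of Section 14.3 there, which establishes (2), assumes that a closed surface has more than one puncture. For type $A$ see \cite[Section 4]{FP}.
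\end{remark}

\subsection{Historical comments and the plan of the paper}

\subsubsection{Historical comments} The cluster structure was found by Fock and Goncharov \cite{FG1} in type $A$, by Le \cite{Le} for classical groups, and in general in \cite[Sections 9--14]{GS2}. Strips of flags and their reflections are studied by Shen and Weng \cite{SW}. Cyclic rotations of braid varieties are treated in \cite{CGG}, and braid symmetries of Grassmannians in \cite{Fr}.

We take from \cite{GS2} the mutation sequence in Proposition \ref{side}, which is credited there to an argument of Lusztig, and the functions $K_v$ and $\chi_j$ below. The cluster transformation of an oriented cycle in Lemma \ref{cycle} is that of \cite[Section 7]{GS1}; see also \cite{ILP,IIO}. The gauge transformation leading to it is familiar from geometric crystals \cite{BK}. We prove what we need about all of these.

Lemma \ref{rigid} is a form of the extension and synchronicity theorems \cite{N1,N2}. A result of this kind is also used in \cite[Section 12]{GS2}, at the end of the explicit verification. Magee \cite{M} notes that frozen vertices can be followed separately. What is new here is to use this rigidity to \emph{define} the third side, and the marks of Section \ref{strips}, which make the bracket and the braid action local.

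\subsubsection{Plan} Section \ref{strips} introduces strips. Part (1) of Theorem \ref{main} is proved in Section \ref{structure}, and parts (2) and (3) in Section \ref{actions}. The Appendix contains general facts on mutations and triangulations, and is independent of those sections. No result of \cite{GS2} is used in the proofs.

\section{Partial configuration spaces}\label{strips}

\subsection{Strips}

Let $\ba=a_1\dots a_m$ be a word in the \emph{letters} $i,\bar i$, $i\in I$, and two \emph{marks} $\mk,\bmk$. Put $g_k=E_i$, $F_i$ or $1$ according as $a_k$ is $i$, $\bar i$ or a mark. Put $\epsilon_k=-1$ if $a_k$ is barred, and $\epsilon_k=1$ otherwise.

Let $\sT_\ba$ be the quotient of $H^{m+1}=\{(h_0,\dots,h_m)\}$ by the substitutions $(h_{k-1},h_k)\mapsto(h_{k-1}h,h^{-1}h_k)$, where $a_k\in\{i,\bar i\}$ and $h^{\alpha_i}=1$. Its characters are $X^\lambda=\prod h_k^{\lambda_k}$, where the $\lambda_k$ lie in the root lattice and $\lambda_k-\lambda_{k-1}\in\Z\alpha_i$ whenever $a_k\in\{i,\bar i\}$. Set
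\begin{equation}\label{form}
\{X^\lambda,X^\mu\}=\omega(\lambda,\mu)X^{\lambda+\mu},\qquad
\omega(\lambda,\mu)=\frac12\sum_{k=1}^m\epsilon_k\bigl[(\lambda_k,\mu_{k-1})-(\lambda_{k-1},\mu_k)\bigr].
\end{equation}

Starting from a frame $q_0$, put $q_k=q_{k-1}h_{k-1}g_k$. The $k$-th \emph{rung} is the generic pair with top flag $q_kB^+$ and bottom flag $q_kB^-$. From one rung to the next:
\begin{itemize}
\item a letter $i$ moves the bottom flag by $s_{i^*}$, and a letter $\bar i$ moves the top flag by $s_i$;
\item a mark moves nothing, and records the decoration $q_kU^-$ if it is $\mk$, or $q_kU^+$ if it is $\bmk$.
\end{itemize}
The frames $q_0$ and $q_mh_m$ pin the end rungs. The flags in position $s_{i^*}$ to $qB^-$ and generic to $qB^+$ are the $qx_i(z)B^-$ with $z\neq0$, and similarly at the top. So $\sT_\ba$ is the moduli space of all such \emph{strips}.

Concatenation of words is gluing along pinnings. By \eqref{form} it is a Poisson map, and so is forgetting a mark. For a cyclic word we take $k\in\Z/m$ and get strips in local systems on an annulus.

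The antiautomorphism $g\mapsto\dot w_0g^{-1}\dot w_0$ turns a strip through $180^\circ$. This \emph{half-turn} reverses the word, exchanges $i\leftrightarrow\overline{i^*}$ and $\mk\leftrightarrow\bmk$, and sends $h$ to $h^*$. It is Poisson.

\subsection{Seeds of words}

The letters $j,\bar j$ cut $\{0,\dots,m\}$ into intervals $v$, said to have \emph{level} $j$. Put $X_v=\prod_{k\in v}h_k^{\alpha_j}$ and $d_v=d_j$, and freeze $v$ if it contains $0$ or $m$. For a word without marks this is a seed generating $\Q(\sT_\ba)$. Formula \eqref{form} gives two rules.
\begin{itemize}
\item[(R1)] If $w$ follows $v$ on the same level, across the letter $a_k$, then $\ve_{wv}=\epsilon_k$. Other pairs on one level commute.
\item[(R2)] If $v,w$ have levels $i\ne j$, then $\omega_{vw}$ is a sum of terms $\pm\frac12(\alpha_i,\alpha_j)$, one for each letter bounding the interval $v\cap w$.
\end{itemize}
In particular, if the word begins with $j$ or $\bar j$, the row of the left frozen variable of level $j$ is supported at the next variable of that level. The same holds at the right end. These are the seeds of \cite{FG2}.

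\begin{theorem}[{\cite[Theorem 3.5]{FG2}}]\label{FG}
Let $\ba,\ba'$ be the two sides of a braid relation in unbarred letters or in barred letters, or let $\ba=\bar ij$ and $\ba'=j\bar i$. Then a composition of mutations takes the seed of $\ba$ to that of $\ba'$ and preserves the product $h_0g_1h_1\cdots g_mh_m$. For $\bar ij$ it is trivial if $i\ne j$, and is a single mutation if $i=j$.
\end{theorem}

By concatenation and \eqref{glue}, the theorem applies inside any longer word. It changes only the rungs inside the subword.

\subsection{Moving the marks}

\begin{lemma}\label{marks}
The following maps are Poisson isomorphisms of tori:
\begin{align*}
\sT_{\mk i}&\to\sT_{i\mk},&(h_0,h_1,h_2)&\mapsto\bigl(h_0h_1,\ s_i(h_1)^{-1},\ s_i(h_1)h_2\bigr),\\
\sT_{\bmk i}&\to\sT_{i\bmk},&(h_0,h_1,h_2)&\mapsto\bigl(h_0h_1,\ h_1^{-1},\ h_1h_2\bigr).
\end{align*}
Both preserve the flags and the end pinnings. The first transports the marked decoration, and the second keeps it.
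\end{lemma}

\begin{proof}
The product $h_0h_1E_ih_2$ is preserved. The claims on decorations follow from $h_1E_is_i(h_1)^{-1}\in U^-\dot s_iU^-$, which holds as $E_i=F_i\dot s_iF_i$, and from $h_1E_ih_1^{-1}\in U^+$.

A character $(\lambda_0,\lambda_1',\lambda_2)$ pulls back to $(\lambda_0,\lambda_1,\lambda_2)$. In the first case $\lambda_1=\lambda_1'+s_i(\lambda_2-\lambda_0)$, and both words have $2\omega=(\lambda_2-\lambda_0,\mu_1)-(\lambda_1,\mu_2-\mu_0)$. This is preserved because $s_i$ is self-adjoint. In the second case $\lambda_1=\lambda_0+\lambda_2-\lambda'_1$, and $2\omega=\pm[(\lambda_0+\lambda_2,\mu_1)-(\lambda_1,\mu_0+\mu_2)]$ with opposite signs for the two words. This is preserved too.
\end{proof}

\section{Cluster Poisson structure of the spaces $\sP_{G,t}$ and $\sP_{G,\bS}$}\label{structure}

\subsection{A triangle seen from its vertices}

Number the vertices of $t$ counterclockwise by $1,2,3$, with flags $B_1,B_2,B_3$. Let $\bi=i_1\dots i_N$ be a reduced word for $w_0$. Put $B_1$ on top, and the gallery $B_2=D_0,\dots,D_N=B_3$ of type $\bi^*$ at the bottom. Generically this is a strip for $\bi$. The seed of $\bi$ generates the field of functions that do not depend on the pinning of the \emph{base} $23$. By Theorem \ref{FG} its class $\cC_1$ is independent of $\bi$. Define $\cC_2$ and $\cC_3$ in the same way.

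\begin{proposition}\label{side}
The classes of the two ends of a side have the same restriction to that side.
\end{proposition}

\begin{proof}
Consider the side $31$. We forget the left pinning, so we keep only the characters with $\lambda_0=0$. For these the first term of \eqref{form} vanishes. Hence changing a first letter $i$ to $\bar i$, with $q_1,q_2,\dots$ fixed, preserves the variables and their bracket. Since $q_1F_i^{-1}B^+=q_1E_i^{-1}\dot s_iB^+=q_0\dot s_iB^+$, the new top left flag is the neighbour of $q_0B^+$ of type $i$ on a minimal gallery to $q_0B^-$.

Perform $N$ \emph{rounds}. In each, bar the first letter, and move it past the unbarred letters by Theorem \ref{FG}. After $k$ rounds the word is $i_{k+1}\dots i_N\,\bar i_k\dots\bar i_1$.

Let $B_1=C_0,\dots,C_N=B_2$ be the gallery of type $\bi$. The gallery $C_k,\dots,C_N=D_0,\dots,D_k$ has type $i_{k+1}\dots i_Ni_1^*\dots i_k^*$, a reduced word for $w_0$. So by induction the strip after $k$ rounds has top $C_k,\dots,C_0$ and bottom $D_k,\dots,D_N$. For $k=N$ a half-turn makes it the strip of $\bi^*$ at the vertex $3$. The pinning of $31$ was never touched.
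\end{proof}

\subsection{The Poisson bracket}

Encode the pinning of the base by a decoration of $B_2$. Then $\sT_{\mk\bi}$ is open in $\sP_{G,t}$. It gives a bracket on $\cF_t$, independent of $\bi$ by Theorem \ref{FG}, which extends that of $\cC_1$. By Lemma \ref{marks}, the torus $\sT_{\bi\mk}$ gives the same bracket.

At a vertex $v$ of a polygon with pinned sides, the outgoing and incoming sides define decorations $pU^+$ and $pK_vU^+$, with $K_v\in H$. A function has \emph{weight} $\mu$ at $v$ if it is multiplied by $h^\mu$ when both decorations are rescaled by $p\mapsto ph^{-1}$.

\begin{lemma}\label{moment}
The brackets defined from the three vertices of $t$ coincide. If $\phi$ has weight $\mu$ at $v$, then
\begin{equation}\label{K}
\{K_v^\nu,\phi\}=\tfrac12(\nu,\mu)\,K_v^\nu\phi .
\end{equation}
\end{lemma}

\begin{proof}
Use the bracket of the vertex $1$, with $m=N+1$. On $\sT_{\mk\bi}$ we have $K_1=h_0\cdots h_m$ and $K_2=h_0^*$, and $X^\lambda$ has weights $\lambda_0-\lambda_m$ at $1$ and $-\lambda_1^*$ at $2$. On $\sT_{\bi\mk}$ we have $K_3=h_m^*$, and the weight at $3$ is $\lambda_{m-1}^*$. In each case \eqref{form} gives \eqref{K}.

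So all three brackets satisfy \eqref{K}. By Proposition \ref{side}, any two of them agree on the functions of the flags and one pinning. These functions and the $K_v^\nu$ generate $\cF_t$.
\end{proof}

\subsection{Cyclic invariance}

\begin{proposition}\label{triangle}
There is a unique class $\cC_t$ in $\cF_t$ whose restriction to the two sides through each vertex $v$ is $\cC_v$. In particular it is invariant under rotations and under $\mathrm{Out}(G)$.
\end{proposition}

\begin{proof}
By Proposition \ref{side} each side carries one class, and these three classes have the same unfrozen part. By Lemma \ref{rigid}, an unfrozen seed extends uniquely to each of them. Take the union of the three extensions. This operation commutes with mutations. Any two sides meet at a vertex $v$, and by uniqueness their two extensions together form a seed of $\cC_v$. So any two of our variables have a bracket of the required form, and the union is a seed.
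\end{proof}

Label the frozen variables as follows. Orient a side $e$ counterclockwise, and let $p$ be its pinning. Then $X_{e,j}$ is the variable multiplied by $h^{\alpha_j}$ under $p\mapsto ph^{-1}$. It does not depend on the other pinnings. These properties are preserved by mutations, and show that each seed generates $\cF_t$.

Let $\bs_\bi\in\cC_t$ extend the seed of $\bi$ at the vertex $1$. Write $X_0,\dots,X_n$ for its variables of level $j$, from left to right, so that $X_0=X_{12,j}$ and $X_n=X_{31,j^*}$. Put
\[
z_k=X_0\cdots X_{k-1},\qquad \chi_j=z_1+\dots+z_n .
\]
Then $z_{n+1}=K_1^{\alpha_j}$. The function $\chi_j$ is the additive character dual to $x_j$, evaluated on the $U^+$-part of $h_0E_{i_1}h_1\cdots E_{i_N}h_N\in U^+H$. So it is independent of $\bi$.

The next lemma is needed only for $D_1^*$ and for Section \ref{actions}.

\begin{lemma}\label{base}
{\rm(a)} The seed $\bs_\bi$ is a basis of the characters of $\sT_{\mk\bi}$.

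{\rm(b)} If $\bi$ begins with $j$, then in $\bs_\bi$ the variable $X_{23,j^*}$ is the character $h_1^{-\alpha_j}$ of $\sT_{\mk\bi}$.

{\rm(c)} In some seed of $\cC_t$, the variable $X_{12,j}$ equals $\chi_j$ and has a nonnegative row.
\end{lemma}

\begin{proof}
(a) A monomial commuting with $X_k$ remains a monomial after mutation at $k$, and only the exponent of $X_k$ changes. Now $K_2^{\alpha_j}$ is the product of the level $j$ variables at the vertex $2$, and commutes with all unfrozen variables by \eqref{K}. So in $\bs_\bi$ it equals $X_{23,j}X_{12,j^*}$ times an unfrozen monomial. As $K_2=h_0^*$, the claim follows.

(b), (c) For any $\bi$, rule (R1) and induction on $k<n$ show:
\begin{equation}\label{path}
\text{\it mutations at $X_1,\dots,X_k$ turn $X_0$ into $z_1+\dots+z_{k+1}$, and $X_0X_{k+1}$ into $z_{k+2}$.}
\end{equation}
If $\bi$ begins with $j$, the case $k=n-1$ is the first round in Proposition \ref{side}. After it, $X_0=\chi_j$ and $X_0X_n=K_1^{\alpha_j}$, so the rows of $X_0$ and $X_n$ are opposite. The word now ends with $\bar j$, so the row of $X_n$ is nonpositive. This proves (c).

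Later rounds do not move the last letter. So they mutate only at variables commuting with $X_n$, hence with $X_0$, and $X_0=K_1^{\alpha_j}/X_n$ persists. We arrive at the word $\bi^*$ at the vertex $3$, with base $12$. On $\sT_{\mk\bi^*}$ we have $K_1=h_0^*$ and $X_n=(h_0h_1)^{\alpha_{j^*}}$. So $X_{12,j}=h_1^{-\alpha_{j^*}}$, which is (b) after a rotation.
\end{proof}

\subsection{Flip invariance}

Call an ideal triangulation $\cT$ of $\bS$ \emph{regular} if it has no self-folded triangles. Choose a seed of $\cC_t$ in each triangle. For each pair of glued sides $e,e'$, replace $X_{e,j}$ and $X_{e',j^*}$ by their product, and unfreeze it. Delete the variables of the non-colored intervals. The resulting functions generate $\cF_\bS$.

They form a seed. Indeed, by (R2) the entries $\ve_{vw}$ in $\cC_t$ are integers, except that $\ve_{(e,i),(e,j)}\equiv\frac12\langle\alpha_i,\alpha_j^\vee\rangle$ modulo $\Z$, and two such halves add up on each internal edge. The three sides of a triangle are distinct edges of $\cT$. So by \eqref{glue} the class $\cC_\cT$ of this seed does not depend on the choices.

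\begin{proposition}\label{flip}
Regular triangulations related by a flip define the same bracket and the same class.
\end{proposition}

\begin{proof}
First let $\bS$ be a quadrilateral with pinned sides. Take two opposite sides as end rungs, and restrict to them. The two triangulations then give the words $\bi\,\bar\bj$ and $\bar\bj\,\bi$, for any reduced words $\bi,\bj$ for $w_0$. By Theorem \ref{FG} the restricted brackets and classes agree.

Both full brackets satisfy \eqref{K}, since under gluing the $K_v$ multiply and the weights add. So they coincide, as in Lemma \ref{moment}. Every side belongs to a pair of opposite sides, so the classes coincide by Corollary \ref{one}.

On a general surface, sides of the quadrilateral may be glued to each other. By regularity such sides are opposite. Let $f,g$ be frozen variables on the left and right ends, of levels $i$ and $j$. In the seed of a word $\bi\,\bar\bj$ which begins with $i$ and ends with $\bar j$, both rows are nonpositive. By Lemma \ref{sign}(a), we have $\ve_{fk}\ve_{gk}\ge0$ in every seed of the quadrilateral. So all its mutations commute with the gluing.
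\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1) for $\bS\ne D_1^*$]
By Proposition \ref{flip} and Lemma \ref{tri}(a), the bracket and the class $\cC_\cT$ do not depend on $\cT$. So $\Gamma_\bS$ preserves them. The group $\mathrm{Out}(G)$ preserves them by Proposition \ref{triangle}.
\end{proof}

The class on a triangle constructed in \cite{GS2} restricts to the classes $\cC_v$. By the uniqueness in Proposition \ref{triangle}, we have obtained the same cluster structure.

\subsection{The punctured disc with one special point}

The surface $D_1^*$ is a triangle with the sides $12$ and $31$ glued. Here the sign condition in \eqref{glue} can fail. Call $\bi$ \emph{good} if each letter of $I$ occurs in it at least twice.

\begin{lemma}\label{good}
Let $G$ have no factor of type $A_1$ or $A_2$, and let $w=w^*$. Then some good word begins with a reduced word for $w$.
\end{lemma}

\begin{proof}
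For $J=\{i,i^*\}$ let $w_J$ be the longest element of the parabolic subgroup $W_J$. The descents of a $*$-invariant element form a $*$-invariant set. So such an element is a product of elements $w_J$, with lengths adding. Factor $w$ and $w^{-1}w_0$ in this way.

Every $J$ occurs. Suppose some $J$ occurs only once. Then $w_0=uw_Ju'$, where $u,u'\in W_{I\setminus J}$ commute with $w_0$. Hence $w_Jw_0=u'u\in W_{I\setminus J}$. But $w_Jw_0$ makes negative every positive root not supported on $J$. So no root $\alpha_j+\alpha_k$ has $j\in J$ and $k\notin J$. Thus $J$ is a component of the Dynkin diagram, of type $A_1$ or $A_2$.
\end{proof}

\begin{proposition}\label{monogon}
For all good words $\bi$, the seeds of $D_1^*$ obtained by gluing $\bs_\bi$ lie in one class.
\end{proposition}

\begin{proof}
Fix $j$, and let $f=(12,j)$ and $g=(31,j^*)$. It suffices to show that $X_fX_g$, mutated as a single variable from one good word to another, again equals $X_fX_g$.

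Take a word ending with $j$. It contains $j$ at least twice, since $j$ has a neighbour $i$ and $s_js_i\le w_0$. In its seed the variable $Y:=X_g$ has a nonnegative row. By Lemmas \ref{base}(c) and \ref{sign}(b), in every seed of $\cC_t$
\[
\chi_j=X_fP,\qquad Y=X_gP',
\]
where $P,P'$ are polynomials with constant term $1$. So $\Theta:=\chi_jY-K_1^{\alpha_j}$ is a Laurent polynomial in every seed.

For our word, $\Theta=(z_1+\dots+z_{n-1})Y$. By \eqref{path}, mutations at $X_1,\dots,X_{n-2}$ lead to a seed in which $\Theta=X_fX_g$. After a further mutation at $k$ it is a monomial times $(1+X_k')^{\ve_{fk}+\ve_{gk}}$. Since it is Laurent, the row of $\Theta$ is nonnegative.

Now mutate $\Theta$ as a single frozen variable, along any path to the seed of a good word. It becomes a monomial $Z$. By Lemma \ref{sign}(b), $\Theta/Z$ is a polynomial with constant term $1$. On the other hand, in this seed $\Theta=X_fX_g(PP'-X_1\cdots X_{n-1})$ with $n\ge2$. Hence $Z=X_fX_g$.
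\end{proof}

Good words exist and are permuted by $\mathrm{Out}(G)$, and the mapping class group of $D_1^*$ is trivial. This completes the proof of Theorem \ref{main}(1).

\section{Weyl and braid group actions on the space $\sP_{G,\bS}$}\label{actions}

Let $Z$ be a puncture or a boundary component, and suppose that some marked point lies outside $Z$. For $\bS\neq D_1^*$ take the triangulation of Lemma \ref{tri}(b). The triangles meeting $Z$ form a cyclic strip, in which each of them occurs once. For $D_1^*$ take the single triangle, and allow only good words.

Call a variable \emph{inner} if it is a variable $X_v$ of the cyclic word. Freezing all other variables gives a class $\cC^\circ$. It does not depend on the reduced words chosen in the triangles of the strip. We apply Corollary \ref{one} to this class.

\subsection{Cluster nature of the Weyl group action}

\begin{lemma}\label{cycle}
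Let $X_k$, $k\in\Z/n$, $n\ge2$, be unfrozen variables of a seed, with equal multipliers. Suppose there are integers $r_k(v)$ such that
\[
\ve_{vk}=r_{k+1}(v)-r_k(v)\ \text{ for all }v,\qquad r_k(l)=\delta_{kl}+\delta_{k,l+1}\ \text{ for }l\in\Z/n.
\]
Define $u_k$ by the linear system $u_k=X_k(1+u_{k+1})$, and put $b_k=1+u_k^{-1}$. Then the map
\begin{equation}\label{weyl}
\sigma:X_v\longmapsto X_v\prod_kb_k^{\,r_k(v)}
\end{equation}
is Poisson. It is a cluster transformation if $\max_kr_k(v)=0$ for all $v\notin\Z/n$.
\end{lemma}

\begin{proof}
From $X_k=u_k/(1+u_{k+1})$ we get $\sigma X_k=(1+u_k)/u_{k+1}$. Therefore
\begin{equation}\label{binom}
\sigma(1+X_k)=b_{k+1}(1+X_k),\qquad\sigma(1+X_k^{-1})=b_k^{-1}(1+X_k^{-1}).
\end{equation}

If $n>2$, mutate at $X_n$. The system for the cycle $X_1',\dots,X'_{n-1}$ is solved by $u_1'=u_1/(1+X_n^{-1})$ and $u_2,\dots,u_{n-1}$, and $b_1'=b_nb_1$. For $v\ne n$ put $r_1'(v)=\max(r_n(v),r_1(v))$ and keep $r_2(v),\dots,r_{n-1}(v)$. Put $r_k'(n)=-\delta_{k1}$. By \eqref{binom}, formula \eqref{weyl} holds in the new seed. By the rule of matrix mutation, so does the formula for $\ve_{vk}$. The condition on maxima is inherited. So we may assume that $n=2$.

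Then $b_1=(1+X_1^{-1})/(1+X_2)$ and $b_2=(1+X_2^{-1})/(1+X_1)$. Let $X''$ be the result of mutating at $1$ and $2$. We find
\[
\sigma X_1=X_2'',\qquad\sigma X_2=X_1'',\qquad\sigma X_v=(X_1X_2)^{-\max r_k(v)}X_v''\quad(v\ne1,2).
\]
Modulo the vector $e_1+e_2$, which lies in the kernel of $\omega$, the corresponding change of basis is the transvection $e_v\mapsto e_v+\ve_{v1}e_1$. It preserves $\omega$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Put the puncture on top. The cyclic word is then a product of words $\mk\bi$. Fix $i\in I$. The letter $i$ occurs $n\ge2$ times. Let $X_k$ be the variable between its $k$-th and $(k+1)$-st occurrences, and define $u_k,b_k$ as in Lemma \ref{cycle}.

\smallskip\noindent\emph{The reflection in coordinates.} The element $y_i(z)$ commutes with $E_j$ for $j\ne i$, and
\[
y_i(z)h=h\,y_i(zh^{\alpha_i}),\qquad
E_i\,y_i\Bigl(\frac1u\Bigr)=y_i\Bigl(\frac1{1+u}\Bigr)\,\alpha_i^\vee(\sqrt b)E_i\,\alpha_i^\vee(\sqrt b),\quad b=1+\frac1u .
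\]
So we can multiply all frames of the strip on the right by elements $y_i(z)$, with $z=1/u_k$ just after the $k$-th letter $i$. The system for the $u_k$ says that this is consistent around the cycle.

The bottom flags and their decorations are unchanged. The top flag becomes a monodromy invariant flag in position $s_i$ to the old one. So this is the action of $s_i$. It is given by \eqref{weyl} with
\[
r_k(X^\lambda)=\tfrac12\langle\lambda'+\lambda'',\alpha_i^\vee\rangle,
\]
where $\lambda',\lambda''$ are the values of $\lambda$ on the two sides of the $k$-th letter $i$. By Lemma \ref{base}(a), each variable of $\bS$ is such a character times a factor from outside the strip. The sum \eqref{form} telescopes to $\ve_{vk}=r_{k+1}(v)-r_k(v)$. So $s_i$ is Poisson, and it remains to check the maxima.

\smallskip\noindent\emph{Inner variables.} Let $v$ have level $j\ne i$. Then $r_k(v)=\langle\alpha_j,\alpha_i^\vee\rangle\le0$ if the $k$-th letter $i$ lies inside $v$, and $r_k(v)=0$ otherwise. So for adjacent $i,j$ we need a letter $i$ outside $v$.

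If the strip has at least two triangles, $v$ meets one of the words $\bi$ only in a prefix or a suffix free of $j$, possibly empty. This misses a letter $i$, since both $ij$ and $ji$ are subwords of $\bi$.

For $D_1^*$ use on each simple factor a bipartite word $c_+c_-c_+\cdots$. The number of blocks is the Coxeter number, which is at least $4$. So the word is good and contains $ijij$ or $jiji$, and no $v$ contains every $i$. Such a word can begin with any prescribed letter.

\smallskip\noindent\emph{Other variables.} By Corollary \ref{one} we may treat them separately, choosing the words for each. Such a variable $v$ has at most two factors on bases of triangles of the strip. Choose the words in these triangles as in Lemma \ref{base}(b). Each factor then contributes $-1$ to $r_k(v)$ at the first letter of its word, if this letter is $i$, and $0$ elsewhere.

So $\max r_k(v)=0$, unless there are two factors and their first letters are the only occurrences of $i$. In that case the strip consists of two triangles with their bases glued, so $\bS$ is the sphere with three punctures. Moreover no word $ji$ is a subword of $\bi$, so $i$ has no neighbour. This is the excluded case.
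\end{proof}

\subsection{Quasi-cluster nature of the braid group action}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Put $\pi$ at the bottom. Describe the triangle over the $l$-th boundary interval by a word $\mk\bu_l\bv_l$, where $\bu_l$ is a reduced word for $w_l^*$. Describe the other triangles of the strip by words $\bar\bj\,\bmk$. The word $\bv_l\bu_{l+1}$ is again reduced for $w_0$. By Lemma \ref{marks}, the map $T_w$ is the passage
\[
\cdots\mk\,\bu_l\bv_l\,\mathbf d_l\,\mk\,\bu_{l+1}\bv_{l+1}\cdots\ \longrightarrow\
\cdots\mk\,\bv_l\bu_{l+1}\,\mathbf d_l\,\mk\,\bv_{l+1}\cdots,
\]
where $\mathbf d_l$ is a product of words $\bar\bj\,\bmk$, possibly empty. For $D_1^*$ we start from a good word given by Lemma \ref{good}, and the new word is good as well.

The passage moves letters to the left by the steps
\[
\mk i\to i\mk,\qquad\bmk i\to i\bmk,\qquad\bar ji\to i\bar j .
\]
The first two, and the third for $i\ne j$, are Poisson isomorphisms of tori which keep the inner variables. The step $\bar jj\to j\bar j$ is a mutation at an inner variable. Here \eqref{glue} applies: the only two neighbours which the cyclic gluing can identify are those of level $j$, and they have the same sign.

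So $T_w$ is Poisson. By Lemma \ref{base}(a), the pull-back of the new seed has the same inner variables and the same group of monomials as the mutated old seed. The variables off the strip are unchanged, and those on $\pi$ are frozen.

It remains to match the variables on the top edges. By Corollary \ref{one} and Lemma \ref{rigid} we may take them one at a time and choose the barred words. Such a variable has at most two factors $X_f$ in the strip, in different triangles. By Lemma \ref{base}(b) and a half-turn, we may assume that the word of the triangle of $f$ ends with $\bar j\,\bmk$, and that $X_f=h_1^{-\alpha_j}$. Here we number the rungs around $\bar j\,\bmk$ by $0,1,2$. By \eqref{form},
\[
\omega(X_f,X^\mu)=\tfrac12(\alpha_j,\mu_0-\mu_2).
\]

A letter $i\ne j$ passes through $\bar j\,\bmk$ without changing $X_f$. Mutations elsewhere do not change $X_f$ and have $\ve_{fk}=0$. When a letter $j$ passes, we mutate at $X_k=(h_1h_2)^{\alpha_j}$, and $\ve_{fk}=-1$. By Lemma \ref{marks} and (R1), the element between $\bar j$ and $\bmk$ afterwards has $\alpha_j$-coordinate $h_2^{-\alpha_j}(1+X_k^{-1})^{-1}$. So the new variable is $X_f(1+X_k)$, as \eqref{mut} requires.

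No mutation affects both factors, so \eqref{glue} applies to their product. Thus $T_w$ is quasi-cluster. On $\mathscr X_{G,\bS}$ there are no frozen variables, and it is a cluster transformation.
\end{proof}

\section{Appendix}

\subsection{Frozen variables}

Let $\bs'$ be obtained from a seed $\bs$ by mutations. The entries between frozen indices do not affect \eqref{mut}. Replacing them by zero, we may apply the general theory of $Y$-patterns, with exchange matrix $b_{kv}=\ve_{vk}$. We use three standard facts.
\begin{itemize}
\item[(F1)] One has $X'_v=X^{c_v}\prod_kP_k^{\ve'_{vk}}$, where $k$ runs over the unfrozen indices and the $P_k$ are polynomials in the unfrozen variables of $\bs$ with constant term $1$. Each vector $c_v$ is nonzero, and is either nonnegative or nonpositive. See \cite[Propositions 3.13, 5.6]{FZ} and \cite[Corollary 5.5]{GHKK}.
\item[(F2)] One has $\omega'_{vk}=\omega(c_v,c_k)$. A further mutation at $k\ne v$ adds $\max(0,\operatorname{sgn}(c_k)\ve'_{vk})\,c_k$ to $c_v$. The matrix $(c_v)$ is inverse to the analogous matrix for the reversed path with $\ve$ replaced by $-\ve$. See \cite[Theorem 1.2, Proposition 1.3 and Section 2]{NZ}.
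\item[(F3)] If $(c_v)$ is a permutation matrix, then all $P_k=1$. See \cite{CHL} and \cite[Section 4]{N2}.
\end{itemize}

\begin{lemma}\label{rigid}
Two seeds of one class which have the same unfrozen variables are equal.
\end{lemma}

\begin{proof}
By \eqref{mut}, a frozen variable satisfies $X'_f=X_fR$, with $R$ a function of the unfrozen ones. So $c_f=e_f+a$ with $a$ supported on unfrozen indices, and $a\ge0$ by (F1). Exchanging the seeds replaces $R$ by $R^{-1}$, in the same variables. So $-a\ge0$ too. Hence $(c_v)$ is a permutation matrix, and (F3) gives $R=1$.
\end{proof}

\begin{corollary}\label{one}
Let two classes in a Poisson field have the same frozen labels and the same unfrozen part. If their restrictions to each single frozen label agree, then they are equal.
\end{corollary}

\begin{proof}
Choose a seed in each, with the same unfrozen variables. Apply Lemma \ref{rigid} to each restriction.
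\end{proof}

Part (b) of the next lemma is a known property of the optimized seeds of \cite[Section 9]{GHKK}.

\begin{lemma}\label{sign}
{\rm(a)} If frozen variables $f,g$ have nonpositive rows in one seed, then $\ve_{fk}\ve_{gk}\ge0$ in every seed of the class, for all unfrozen $k$.

{\rm(b)} If a frozen $f$ has a nonnegative row in $\bs$, then for every seed $\bs'$ of the class, $X_f/X_f'$ is a polynomial in the unfrozen variables of $\bs'$ with constant term $1$.
\end{lemma}

\begin{proof}
(a) Mutate starting from the given seed. As long as $c_f=e_f$, the entry $\ve'_{fk}=\omega(e_f,c_k)d_k$ is zero or has the sign opposite to $c_k$. So by (F2) the equality $c_f=e_f$ persists. The same holds for $g$.

(b) The argument for (a), applied to $-\ve$, gives a matrix whose column $f$ is $e_f$. Its inverse has the same column. By (F2) and (F1), we get $X_f=X'_f\prod_kP_k(X')^{\ve_{fk}}$.
\end{proof}

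\subsection{Triangulations}

Part (a) below is known; see \cite[Section 6]{LF}. We include a proof valid for all our surfaces.

\begin{lemma}\label{tri}
Let $\bS\ne D_1^*$ have an ideal triangulation.

{\rm(a)} Regular triangulations exist, and any two are joined by flips through regular triangulations.

{\rm(b)} Let $Z$ be a puncture or a boundary component, with some marked point outside $Z$. Then some regular triangulation has no internal edge with both ends on $Z$.
\end{lemma}

\begin{proof}
(a) A triangulation is regular exactly when each puncture has at least two corners. If a puncture $p$ has only one, let $\tau_p\cT$ be the flip of the loop enclosing $p$. Otherwise put $\tau_p\cT=\cT$. This flip adds a corner at $p$. It removes corners only at the base point of the loop, where at least two remain. So applying all the $\tau_p$ gives a regular triangulation.

Join two regular triangulations by flips \cite[Proposition 3.8]{FST}, and apply $\tau_p$ to the whole chain. Consecutive terms remain equal or related by a flip, unless the flipped edge is another side of the triangle outside the loop around $p$. In that case this edge and the loop are diagonals of a pentagon. Insert the triangulation in which both diagonals start at $p$. In it every marked point of the pentagon has at least two corners. Doing this for each puncture in turn gives a chain of regular triangulations.

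(b) Suppose some internal edge has both ends on $Z$. By connectedness, some such edge bounds a triangle whose third vertex is outside $Z$. Flipping it lowers the number of such edges. When none is left, apply the $\tau_p$. Each creates only an edge joining the puncture $p$ to a different marked point.
\end{proof}

\end{document}
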